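# Separating graphs by symmetric circuits costs $\binom nk$, not $n^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grochow and Urisman showed that separating modules of symmetric circuit size $n^{\Theta(k)}$ have the power of $\Theta(k)$-dimensional Weisfeiler–Leman, with constants that degenerate as $k$ approaches $n$. We prove a sharper correspondence that covers the whole range. If $k$ is the number of variables needed to distinguish two $n$-vertex graphs in counting logic, then the least size of a symmetric circuit separating them is $\binom nk^{\Theta(1)}$. The least orbit size is $\binom nk^{1+o(1)}$ whenever $k\le n/(\log n)^{\omega(1)}$. In particular, one invariant polynomial of symmetric circuit size $2^{O(n)}$ separates all isomorphism classes of $n$-vertex graphs, and this is optimal.

## 1. Introduction

Graphs are loopless, may be directed, and have vertex set $V=[n]$ with $n>8$. Logarithms are binary. Polynomials are in the adjacency variables $x_{uv}$, over a field of characteristic zero. A *separating module* for $G,H$ is an $S_n$-invariant vector space of polynomials that vanishes on $G$ but not on $H$ [GU].

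Circuits have $+$ and $\times$ gates of unbounded fan-in, and parallel wires are allowed. A circuit is *symmetric* if every $\sigma\in S_n$, acting on the variables, extends to a unique automorphism. Its *size* is its number of gates, as in [GU]. Its *orbit size* is the size of its largest orbit of gates. Let $\mathrm{Size}(G,H)$ and $\mathrm{Orb}(G,H)$ be the minima of these measures over symmetric circuits whose outputs span a separating module.

Write $G\equiv_k H$ if $G$ and $H$ satisfy the same sentences of $k$-variable counting logic. Equivalently, $(k-1)$-dimensional Weisfeiler–Leman (WL) does not distinguish them [CFI]. For $G\not\cong H$, let $\kappa(G,H)\ge2$ be the least $k$ with $G\not\equiv_kH$.

### Previous results

Grochow and Urisman [GU, §5] prove that graphs distinguished by $k$-WL have separating modules of symmetric circuit size $n^{O(k)}$. Conversely, they simulate size $n^{O(k)}$ by $O(k/\varepsilon)$-WL when $k\le\varepsilon n^{1-\varepsilon}$.

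The converse rests on the support theorem and the $2k$-pebble simulation of Dawar and Wilsenach [DW1, DW2], which build on Anderson and Dawar [AD]. With the standard translation of formulas into circuits, these works give, for $k=\kappa(G,H)\le n/4$,
$$\binom n{\lceil k/2\rceil}\le \mathrm{Orb}(G,H)\le n^k,\qquad \mathrm{Size}(G,H)\le n^{O(k)}.\tag{1}$$

The recent papers [DaPS, DwPS, DDPS] characterise circuits with independent row and column symmetries by homomorphism polynomials, the last of them at each fixed $n$. The constructions in this line of work index gates by ordered tuples. We know of no earlier general upper bound that beats the cost of ordered $k$-tuples.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, if $k=\kappa(G,H)\le n/4$, then

**(a)** $\displaystyle\binom nk\le \mathrm{Orb}(G,H)\le\mathrm{Size}(G,H)\le\binom nk^{C}$;

**(b)** $\displaystyle\mathrm{Orb}(G,H)\le\binom nk\min\{k!,(\log n)^{Ck}\}$ and $\displaystyle\mathrm{Size}(G,H)\le\binom nk^2(\log n)^{Ck}$.

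For large $n$ the hypothesis $k\le n/4$ is automatic, because $\kappa(G,H)\le0.15n+o(n)$ [SS]. The table compares the bounds on orbit size.

| $k$ | Lower bound in (1) | Upper bound in (1) | Theorem 1 |
|---|---|---|---|
| constant | $\Omega(n^{\lceil k/2\rceil})$ | $n^k$ | $\Theta(n^k)$ |
| $n^\alpha$, $0<\alpha<1$ | $n^{(1-\alpha+o(1))k/2}$ | $n^k$ | $n^{(1-\alpha+o(1))k}$ |
| $\Theta(n)$ | $2^{\Omega(n)}$ | $2^{O(n\log n)}$ | $2^{\Theta(n)}$ |

The main contribution is the upper bounds, and they hold in a stronger form. Call an invariant polynomial $F$ *$k$-complete* if $F(G)=F(H)$ implies $G\equiv_kH$ for all $n$-vertex graphs.

**Theorem 2.**

**(a)** For $2\le k\le n$, some $k$-complete invariant has a symmetric circuit of size $(2n/k)^{O(k)}$.

**(b)** For $2\le k\le n/2$, some $k$-complete invariant has a symmetric circuit of orbit size $\binom nk(\log n)^{O(k)}$ and size $\binom nk^2(\log n)^{O(k)}$.

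If $G\not\equiv_kH$, then $F-F(G)$ spans a separating module. Also $(2n/k)^k\le\binom nk^2$ for $k\le n/2$. So Theorem 1 follows from Theorem 2, the lower bound in Section 3, and the bound $k!\binom nk$ in Section 4.

We note two consequences.

* **A complete invariant.** For $k=n$, Theorem 2(a) gives a complete isomorphism invariant of symmetric circuit size $2^{O(n)}$. The pairs of [CFI] have $\kappa=\Omega(n)$, so this is optimal up to the constant in the exponent. Those pairs are separated in size $n^{O(n/\log n)}$. Hence the equivalence between size $n^{\Theta(k)}$ and $\Theta(k)$-WL cannot extend to all $k$.
* **All graph parameters.** Let $\mu$ be a nonconstant field-valued graph parameter. Let $k$ be least such that $\mu$ is constant on $\equiv_k$-classes, and suppose $k\le n/4$. By interpolation, $\mu$ agrees on graphs with a univariate polynomial in a $k$-complete invariant. Together with Proposition 4, this shows that the least orbit size needed to compute $\mu$ on graphs obeys the bounds stated for $\mathrm{Orb}$.

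### Methods and credit

An ordered $k$-tuple costs $k!$ times as much as a $k$-set. We avoid storing the order in two ways.

For Theorem 2(a), we recover the order from the graph and a cheap colouring. Individualising, refining and passing to components is a classical technique [Go, ZKT], used for WL dimension in [KN, SS].

For Theorem 2(b), we use a structure lemma for permutation groups to run WL on unordered sets. The recursion over subsets is inspired by Luks [Lu], and the treatment of pairs and multisets by Schweitzer and Wiebking [SW]. Their algorithms make arbitrary choices, which a symmetric circuit cannot do.

## 2. Preliminaries

A *$k$-system* between two possibly vertex-coloured graphs is a nonempty family $\mathcal F$ of partial isomorphisms with two properties:

* it is closed under restriction;
* for each $p\in\mathcal F$ with $|p|<k$, there is a bijection $f$ between the vertex sets such that $p\cup\{(v,f(v))\}\in\mathcal F$ for every $v$.

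By Hella's theorem [He], two graphs are $\equiv_k$-equivalent exactly when a $k$-system exists.

Suppose $S_n$ acts on a circuit by automorphisms, compatibly with its action on the variables. Working upwards from the inputs, merge gates that have the same label and the same multiset of children. This preserves the computed polynomials and increases neither size nor orbit size. We call the result *reduced*. It is symmetric, since an automorphism that fixes the inputs fixes every gate by induction.

A set $S\subseteq V$ *supports* a gate if every permutation fixing $S$ pointwise fixes the gate. If $S$ supports $\mathsf g$ and $\iota:S\to V$ is injective, then $\iota\mathsf g$ denotes $\sigma\mathsf g$ for any permutation $\sigma$ extending $\iota$.

## 3. The lower bound

The first lemma is the support theorem of Dawar and Wilsenach [DW1]. We recall its short proof.

**Lemma 3.** Let $1\le k\le n/4$. In a reduced symmetric circuit of orbit size less than $\binom nk$, every gate has a support of size less than $k$.

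*Proof.* For $n>8$ and $k\le n/4$, a subgroup of $S_n$ of index less than $\binom nk$ contains $\mathrm{Alt}(V\setminus S)$ for some $S$ with $|S|<k$ [DM, Theorem 5.2B]. Choose such an $S$ for the stabiliser of a gate $\mathsf g$. We show by induction on depth that $S$ supports $\mathsf g$.

Constants are fixed, and if $\mathsf g=x_{uv}$ then necessarily $u,v\in S$. Let $\mathsf g$ be internal and let $\tau$ be a transposition outside $S$. For a child $\mathsf h$ with support $T$, $|T|<k$, choose a transposition $\tau'$ outside $S\cup T$. Then $\tau\mathsf h=\tau\tau'\mathsf h$ is a child of $\mathsf g$ with the same multiplicity as $\mathsf h$. So $\tau\mathsf g$ and $\mathsf g$ have the same children, and are equal. ∎

The usual simulation pebbles the supports of a gate and of a child together, which loses a factor of two. We avoid this by inclusion–exclusion, in the spirit of the homomorphism expansions of [DaPS, DDPS].

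**Proposition 4.** In the situation of Lemma 3, if $G\equiv_{k-1}H$, then every orbit of gates takes the same multiset of values on $G$ and on $H$.

*Proof.* Let $\mathcal F$ be a $(k-1)$-system. We prove the following claim by induction on depth:

> If $p\in\mathcal F$, $|p|<k$, and $S=\operatorname{dom}p$ supports $\mathsf g$, then $\mathsf g(G)=(p\mathsf g)(H)$.

For inputs this holds because $p$ is a partial isomorphism. For an internal gate, extend $p$ to $\sigma\in S_n$. The children of $\mathsf g$ fall into orbits $O$ of the pointwise stabiliser of $S$, and wire multiplicity is constant on each. It suffices to show that $O$ on $G$ and $\sigma O$ on $H$ have the same multiset of values.

Fix $\mathsf h\in O$ with support $T$, $|T|<k$. For a partial injection $\alpha$ from $T$ to $S$, put
$$M_G(\alpha)=\{\!\{(\iota\mathsf h)(G):\iota\supseteq\alpha\}\!\},\qquad M_H(\alpha)=\{\!\{(\iota\mathsf h)(H):\iota\supseteq p\alpha\}\!\},$$
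where $\iota$ ranges over injections $T\to V$.

Start from the restriction of $p$ to the image of $\alpha$, and apply the bijections of $\mathcal F$ one vertex at a time. This gives a bijection $\iota\mapsto\iota'$ between the two ranges with $\iota'\iota^{-1}\in\mathcal F$. At most $|T|\le k-1$ vertices are used. By induction, $M_G(\alpha)=M_H(\alpha)$.

Define $M_G^*(\alpha)$ and $M_H^*(\alpha)$ by also requiring that $\iota$ map $T\setminus\operatorname{dom}\alpha$ outside $S$, respectively outside $p(S)$. On both sides,
$$M(\alpha)=\biguplus_{\alpha'\supseteq\alpha}M^*(\alpha').$$
Downward induction on $|\alpha|$ gives $M_G^*(\alpha)=M_H^*(\alpha)$. When $\alpha$ is the identity on $S\cap T$, these multisets list the values of $O$ and of $\sigma O$, each gate equally often. This proves the claim.

The same computation with $S=\emptyset$ proves the proposition. ∎

If the outputs span an invariant space vanishing on $G$, then their orbits vanish on $G$, and hence on $H$. Therefore $\mathrm{Orb}(G,H)\ge\binom nk$ in Theorem 1.

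## 4. Circuits from refinement on an index set

Let $\Omega$ be a finite $S_n$-set containing a fixed point $*$ and the ordered pairs of distinct vertices. Let $\rho$ be the number of orbits on $\Omega\times\Omega$. Put $\chi_0(G,(u,v))=G_{uv}$, and $\chi_0=0$ elsewhere. Define
$$\chi_{t+1}(G,i)=\Big(\{\!\{\chi_t(G,j):(i,j)\in R\}\!\}\Big)_R,$$
where $R$ ranges over the orbits on $\Omega\times\Omega$.

The diagonal orbits show that $\chi_{t+1}(G,i)$ determines both $\chi_t(G,i)$ and the orbit of $i$. So for any $G,H$, the induced partition of $\{G,H\}\times\Omega$ is stable after $2|\Omega|$ rounds. Put $\chi=\chi_{2|\Omega|}$.

**Lemma 5.** There is an invariant polynomial whose value at $G$ determines $\chi(G,*)$. It has a symmetric circuit of size $O(\rho|\Omega|^2)$ whose orbit size is at most that of the largest orbit in $\Omega$.

*Proof.* We build gates $\mathsf g^t_i$ whose values encode $\chi_t(G,i)$ injectively. For $t=0$ use the variables and the constant $0$. Then set
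$$\mathsf g^{t+1}_i=\sum_R\lambda_R\prod_{j:(i,j)\in R}(\mu+\mathsf g^t_j).$$
Only finitely many multisets of values occur over all graphs. Distinct multisets give distinct polynomials in $\mu$, so some integer $\mu$ separates them all. Only finitely many vectors of products occur, so some integers $\lambda_R$ separate those.

The group acts on the circuit through the indices $i$, and each round uses $O(\rho|\Omega|)$ gates. Output $\mathsf g_*^{2|\Omega|}$ and reduce the circuit. ∎

Call a function of $(G,i)$, with $i$ in an invariant subset of $\Omega$, *definable* if it is determined by $\chi(G,i)$. Its values need not be numbers. Stability gives three rules.

1. The orbit of $i$ is definable, and so is $G_{uv}$ at the index $(u,v)$.
2. Any function of any number of definable functions is definable.
3. If $\varphi$ is definable and $R$ is an invariant relation, then $\{\!\{\varphi(G,j):(i,j)\in R\}\!\}$ is definable.

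In particular, we may substitute along equivariant maps, and count or quantify over entries of a tuple. *The cost depends only on $\Omega$, however often the rules are applied.* It remains to find small sets $\Omega$ for which
$$\chi(G,*)=\chi(H,*)\quad\Longrightarrow\quad G\equiv_kH.\tag{2}$$

### The ordered construction

For an injective tuple $\bar u$ of length at most $k$, let $c_0(G,\bar u)$ be its ordered induced subgraph if $|\bar u|\le2$, and a blank symbol otherwise. Put
$$c_{r+1}(G,\bar u)=\Big(c_r(G,\bar u),\ \big(c_r(G,\bar u\setminus u_j)\big)_j,\ \{\!\{c_r(G,\bar uw):w\notin\bar u\}\!\}\Big),\tag{3}$$
omitting the last entry when $|\bar u|=k$.

Suppose the empty tuple has the same $c_r$-value in $G$ and $H$ for every $r$. Then the maps $\bar u\mapsto\bar v$ with $c_r(G,\bar u)=c_r(H,\bar v)$ for all $r$ form a $k$-system. Indeed, the second entry of (3) gives closure under restriction, so the maps are partial isomorphisms. The third entry, for large $r$, gives the bijections.

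Take $\Omega$ to be the set of these tuples. Every $c_r$ is definable, so (2) holds. Here $\rho=k^{O(k)}$, so Lemma 5 gives orbit size at most $k!\binom nk$ and size $\binom nk^2k^{O(k)}$. This proves Theorem 2(b) for $k\le\log n$.

## 5. A splitting lemma

Consider a finite set in which each ordered pair, or *arc*, has a *type*, and the type of $(u,v)$ determines that of $(v,u)$. In a graph the type is $(G_{uv},G_{vu})$. A partition $\pi$ is *equitable* if, for all classes $C,D$ and each type, all points of $C$ have equally many arcs of that type into $D$.

Given an equitable $\pi$, call an arc in $C\times D$ *sparse* if its type occurs on at most half of $C\times D$. Reversing an arc preserves sparseness. The *components* are the connected components under sparse arcs. All non-sparse arcs in $C\times D$ have the same type.

A refinement *$g$-splits* a partition if some old class $C$ contains a union of new classes whose size lies between $g$ and $|C|-g$. We use two simple facts.

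**(S1)** In a chain of refinements on $N$ points, at most $N/g$ steps are $g$-splits. Indeed, $\sum_C\max(|C|-g,0)$ never increases, and it drops by at least $g$ at each $g$-split.

**(S2)** If at least $3g$ points of one old class lie in new classes of size less than $g$, the refinement is a $g$-split. Collect such classes until their total size first reaches $g$.

**Lemma 6.** Let $g\ge2$, let $\pi$ be equitable, and let $K$ be a component with $|K\cap C|\ge2g^3$ for some class $C$. Then there is $w\in K$ such that every equitable refinement of $\pi$ with $\{w\}$ as a class $g$-splits $\pi$.

*Proof.* Suppose instead that each $w\in K$ has such a refinement $\pi_w$ that is not a $g$-split. The neighbours of $w$ in a class $D$ along arcs of one sparse type form a union of $\pi_w$-classes of size at most $|D|/2$. So there are fewer than $g$ of them.

Call a class *large* if it has at least $2g^2$ points. A *pattern* is a sequence $D_0,e_1,D_1,\dots,e_m,D_m$, where $e_j$ is a sparse type occurring on $D_{j-1}\times D_j$ and $D_1,\dots,D_m$ are large. For $w\in K\cap D_0$, let $N_j(w)\subseteq K\cap D_j$ be the set of ends of walks from $w$ that follow the first $j$ steps. It is a union of $\pi_w$-classes.

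We have $|N_j(w)|<g$ for all $j$. This is clear for $j=0$. If it holds for $j-1$, then $|N_j(w)|<g^2\le|D_j|-g$, and the absence of a $g$-split forces $|N_j(w)|<g$.

If $K$ meets only large classes, fix $w\in K$. Every point of $K\cap C$ lies in $N_m(w)$ for some pattern, and hence in a $\pi_w$-class of size less than $g$. This contradicts (S2).

Otherwise take a shortest sparse path from a point of $K$ in a non-large class to $K\cap C$. It gives a pattern with $|D_0|<2g^2$ and $D_m=C$. By equitability, we can follow this pattern backwards from any point of $K\cap C$, and the walk stays in $K$. So the sets $N_m(w)$ with $w\in K\cap D_0$ cover $K\cap C$. Then $|K\cap C|<2g^3$, a contradiction. ∎

## 6. Proof of Theorem 2(a)

Put $s_0=n$ and $s_i=16(n/i)^3$ for $1\le i\le k$, and let
$$Q=(s_0s_1\cdots s_{k-1})^2s_k^{\,k}.$$
Since $s_1\cdots s_k\le16^k(en/k)^{3k}$ and $n\le(2n/k)^k$, we have $Q=(2n/k)^{O(k)}$.

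Let $\Lambda$ be the set of colourings $\omega:V\to\mathbb Z_{\ge0}$ that are nonzero on at most $3k$ vertices and satisfy $\prod_{\omega(v)\ne0}\omega(v)\le Q$. There are at most $(en/k)^{3k}$ choices for the set of nonzero vertices. For a given set of size $m$, the number of colourings is at most
$$\sum_{a_1,\dots,a_m\ge1}\frac{Q^2}{(a_1\cdots a_m)^2}\le2^mQ^2.$$
Hence $\Omega=\bigsqcup_{0\le a,b\le2}\Lambda^a\times V^b$ has size $(2n/k)^{O(k)}$. As $\rho\le|\Omega|^2$, it suffices to prove (2) for this $\Omega$. Fix $G,H$ with $\chi(G,*)=\chi(H,*)$.

### 6.1 Cheap sets

For $P\subseteq V$, let $\pi_P$ be the coarsest equitable partition of $G$ in which every vertex of $P$ is a class. Call $P$ *cheap* if there is $\omega\in\Lambda$ such that every vertex of $P$ is a class in each equitable partition of $G$ refining $\omega$.

**Lemma 7.** Let $u_1,\dots,u_m$ be distinct, with $m\le3k$. Let $C_j$ be the class of $u_j$ in $\pi_{\{u_1,\dots,u_{j-1}\}}$. If $\prod_j|C_j|\le Q$, then $\{u_1,\dots,u_m\}$ is cheap.

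*Proof.* For $j=m,\dots,1$, give $u_j$ a colour in $\{1,\dots,|C_j|\}$ not used by any later vertex of the sequence that lies in $C_j$. Give all other vertices colour $0$. This colouring belongs to $\Lambda$.

No earlier vertex of the sequence lies in $C_j$, so $u_j$ is the only vertex of its colour in $C_j$. By induction on $j$, every equitable partition refining the colouring has $\{u_j\}$ as a class. ∎

A colouring of the vertices of both $G$ and $H$ is *jointly equitable* if vertices of equal colour have, in their own graphs, equally many arcs of each type into each colour.

For a partial injection $p$ from $G$ to $H$, give each pair $u,p(u)$ a private colour and run colour refinement. The result $\gamma_p$ is the coarsest jointly equitable refinement of this initial colouring. On $G$ it induces $\pi_{\operatorname{dom}p}$. If $p\subseteq p'$, then $\gamma_{p'}$ refines $\gamma_p$.

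**Lemma 8.** There is a nonempty family $\mathcal F$ of partial isomorphisms from $G$ to $H$, closed under restriction, with the following property. Each $p\in\mathcal F$ extends to a $\gamma_p$-preserving bijection $f$ such that $p\cup\{(v,f(v))\}\in\mathcal F$ whenever $\operatorname{dom}p\cup\{v\}$ is cheap.

*Proof.* Put $p$ in $\mathcal F$ if it has a *witness*. This is a pair $(\omega,\eta)\in\Lambda^2$ with $\chi(G,\omega)=\chi(H,\eta)$ such that, for each $u\in\operatorname{dom}p$,

* $u$ is the only vertex with its value of $\chi(G,\omega,\cdot)$, and
* $\chi(G,\omega,u)=\chi(H,\eta,p(u))$.

The zero colourings witness the empty map, and $\mathcal F$ is closed under restriction.

By the rules of Section 4, the colourings $\chi(G,\omega,\cdot)$ and $\chi(H,\eta,\cdot)$ refine $\omega$ and $\eta$, are jointly equitable, and have equal class sizes. So each pair $u,p(u)$ has a private colour. It follows that $p$ is a partial isomorphism and that these colourings refine $\gamma_p$. Let $f$ be any bijection preserving them.

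Suppose $\omega'$ shows that $\operatorname{dom}p\cup\{v\}$ is cheap. By rule 3 there is $\eta'$ with
$$\chi(G,\omega,\omega',v)=\chi(H,\eta,\eta',f(v)).$$
This equality survives dropping corresponding entries. So for each $u\in\operatorname{dom}p$ there is $u'$ with $\chi(G,\omega,\omega',u)=\chi(H,\eta,\eta',u')$. Dropping $\omega',\eta'$ shows that $u'=p(u)$. Dropping $\omega,\eta$ instead shows that $\chi(G,\omega',u)=\chi(H,\eta',p(u))$.

Finally, $\chi(G,\omega',\cdot)$ is equitable and refines $\omega'$, so it isolates every vertex of $\operatorname{dom}p\cup\{v\}$. Thus $(\omega',\eta')$ witnesses $p\cup\{(v,f(v))\}$. ∎

### 6.2 Cheap sets suffice

A *state* is a triple $(p,U,U')$, where $p\in\mathcal F$ and $U,U'$ consist of the vertices of $G,H$ whose $\gamma_p$-colours lie in one common set of colours. It is *good* if $G[U]\equiv_kH[U']$ as graphs coloured by $\gamma_p$. We build a tree of states of depth $k$ with root $(\emptyset,V,V)$, and show that all its states are good.

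**Children.** Let $(p,U,U')$ have depth less than $k$, and let $f$ be the bijection for $p$. The colouring $\gamma_p$ is equitable on $G[U]$ and on $H[U']$. Between any two colours, the same arc types are sparse in both graphs. For each $v\in U$, define a child as follows.

1. Let $K$ be the component of $v$ in $G[U]$, and $K'$ the component of $f(v)$ in $H[U']$, in the sense of Section 5.
2. Let $M$ be the largest size of an intersection of $K$ with a colour class. If $M\ge16$, choose $w\in K$ by Lemma 6, for the largest $g$ with $2g^3\le M$. Otherwise put $w=v$.
3. Extend $p$ by $(v,f(v))$, and then to $w$ by Lemma 8. Call the result $p'$. The child is $(p',K,K')$.

Whether a vertex lies in $U\cup U'$ within a given sparse distance of $v$ or $f(v)$ depends only on its $\gamma_{p'}$-colour, by induction on the distance. So the child is a state, provided the domains in step 3 are cheap.

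**Cheapness.** Along a branch, the numbers in step 2 satisfy $M_1\ge M_2\ge\cdots$. Put $g=\lfloor n/i\rfloor+1\ge2$. If $M_i\ge2g^3$, then each of the first $i$ steps $g$-splits $\pi_{\operatorname{dom}p}$. This contradicts (S1). Hence
$$M_i<2g^3\le s_i.$$
So at depth $i$, every class inside $U$ has size at most $s_i$. Both vertices chosen in the next step lie in such classes.

By Lemma 7, ignoring repeated vertices, all the required domains are cheap, inductively down the tree. By the choice of $Q$, the domain at depth $k$ remains cheap after adding any $k$ vertices of $U$.

**Leaves are good.** At a leaf, consider the partial maps $p''$ from $U$ to $U'$ with $|p''|\le k$ and $p\cup p''\in\mathcal F$. The bijections of Lemma 8 for these maps preserve $\gamma_p$, so they send $U$ onto $U'$. All relevant domains are cheap. Hence these maps form a colour-preserving $k$-system.

**A state whose children are good is good.** For every $v\in U$, the components of $v$ and $f(v)$ induce $\equiv_k$-equivalent graphs, also under the coarser colouring $\gamma_p$. Since $f$ is a bijection, the components in each $\equiv_k$-class cover equally many vertices on the two sides. Equivalent components have equal size, so the components can be matched in equivalent pairs.

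Take unions of maps from the $k$-systems of these pairs, and combine their bijections componentwise. An arc between different components is not sparse. Its type is therefore determined by the colours of its ends, in the same way in both graphs. So the unions are partial isomorphisms, and they form a $k$-system.

Thus the root is good, and $G\equiv_kH$. This proves Theorem 2(a). ∎

## 7. Taming a permutation group

Call $\Gamma\le\mathrm{Sym}(P)$ *tame* if there are

* a labelling $\ell:P\to[|P|]$,
* a partition of $P$ into *rows*, on each of which $\ell$ is injective, and
* a family $\mathcal T$ of unions of label classes,

such that $\Gamma$ consists exactly of the permutations that preserve $\ell$, permute the rows, and act evenly on every $T\in\mathcal T$. We may assume that $\mathcal T$ is a group under symmetric difference.

**Lemma 9.** For $k\ge4$ there is $q=(\log k)^{O(1)}$ with the following property. For every $\Gamma\le\mathrm{Sym}(P)$ with $|P|\le k$, there are a set $B\subseteq P$ with $|B|\le k/\log k$ and a colouring $P\to[q]$ such that the subgroup of $\Gamma$ fixing $B$ pointwise and preserving the colouring is tame.

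*Proof.* Call a permutation group a *giant* if it contains the alternating group on its domain. By Pyber's theorem [Py], a doubly transitive group of degree $m$ that is not a giant has order $m^{O(\log^2m)}$. So there is an integer $h=O(\log^3k)$, $h\ge1$, such that in any such group of degree at most $k$, some set of at most $h$ points has trivial pointwise stabiliser. Put $g=\lceil h\log k\rceil$ and $N=2g^3$.

**Step 1: fix points.** As long as fixing at most $h$ further points $g$-splits the orbit partition, fix them. By (S1), at most $hk/g\le k/\log k$ points are fixed in total. Call this set $B$, and its pointwise stabiliser $\Delta$.

Let $O$ be a $\Delta$-orbit with $|O|\ge N$. Use the $\Delta$-orbits on $O\times O$ as arc types, with the one-class partition of $O$. The orbits of any point stabiliser $\Delta_w$ form an equitable partition. So by Lemma 6, all components have size less than $N$.

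The components are therefore proper blocks of $\Delta$. The block containing $w$ is $\Delta_w$-invariant and has size at most $|O|/2$, so it has size less than $g$. All arcs between different blocks have one type, so $\Delta$ is doubly transitive on the blocks.

This action is a giant. Otherwise, fixing at most $h$ points would fix every block, and would $g$-split $O$ by (S2).

**Step 2: find rows.** Call an orbit *wide* if it has size at least $N$ and at least $N$ of these blocks. Every other orbit has fewer than $gN$ points, and every simple section of the group induced on it is a section of $S_{N-1}$.

Let $\Delta_0\trianglelefteq\Delta$ be the pointwise stabiliser of all orbits that are not wide. Then $\Delta/\Delta_0$ has no composition factor $A_m$ with $m\ge N$. So $\Delta_0$ acts nontrivially on the blocks of each wide orbit. Being normal, it acts on them as a giant.

In the group induced by $\Delta_0$ on all these blocks, let $E$ be the normal subgroup that is even on the blocks of each orbit. It is a subdirect product of simple alternating groups. By Scott's lemma [Sc], it is a direct product of full diagonal subgroups. Moreover $\mathrm{Aut}(A_m)=S_m$ for $m>6$.

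So the wide orbits fall into *strips* with the following property. Within a strip, the blocks of each orbit can be numbered $1,\dots,m$ so that one direct factor $A_m$ of $E$ acts naturally on the numbers, and trivially on the other strips.

A *row* is the union of the equally numbered blocks in one strip. Two blocks lie in the same row exactly when they have the same stabiliser in $E$. Hence $\Delta_0$ permutes the rows.

**Step 3: find columns.** Fix a strip with $m$ rows and a prime $p$ with $g<p\le2g$. Then $p$ is odd and $m\ge2p$. Every $p$-cycle on these rows is induced by an element of $\Delta_0$ that fixes all blocks of the other strips. Passing to a suitable power, we may take this element to have $p$-power order. Blocks have fewer than $p$ points, so it moves exactly the points of those $p$ rows.

We now use Bochert's commutator trick. Take two such elements $\alpha,\beta$ whose sets of moved points meet in exactly one row $R$. Let $s$ be the involution exchanging $x$ and $\alpha x$ for all $x\in R$. It agrees with $\alpha$ on the points moved by $\beta$, so
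$$\tau:=\alpha\beta\alpha^{-1}\beta^{-1}=s\cdot\beta s\beta^{-1}.$$
Thus $\tau$ is a product of 3-cycles on the triples $\{x,\alpha x,\beta x\}$, $x\in R$. Number the rows so that $\tau$ maps $R_1\to R_2\to R_3\to R_1$, and put $\tau_3=\tau$.

For $i>3$, conjugate $\tau$ by a lifted $p$-cycle that fixes $R_1\cup R_2$ pointwise and maps $R_3$ to $R_i$. Call the result $\tau_i$. For $x\in R_1$, introduce coordinates
$$(1,x)=x,\qquad(2,x)=\tau x,\qquad(i,x)=\tau_i^2x\quad(i\ge3).$$
Then $\tau_i$ acts as $(1\,2\,i)$ on the first coordinate and fixes the second. So $\Delta_0$ contains $A_m$ acting on the first coordinate, and trivially outside the strip. Call the sets $[m]\times\{x\}$ *columns*. Each wide orbit consists of fewer than $g$ columns.

**Step 4: colour.** In each wide orbit, give the columns distinct colours. In each other orbit, give the points distinct colours. This needs at most $q=gN$ colours.

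The stabiliser $\Gamma'$ of this colouring in $\Delta$ lies in $\Delta_0$, preserves every column, and permutes the rows. Give each column its own label. Give each remaining point its own label and its own row. The permutations that preserve labels and permute rows form the group $\prod S_m$, with one factor per strip, and
$$\prod A_m\le\Gamma'\le\prod S_m.$$
So $\Gamma'$ is an intersection of kernels of products of sign characters. Each such product is the sign on a union of columns. Hence $\Gamma'$ is tame. ∎

## 8. Proof of Theorem 2(b)

By Section 4, we may assume $\log n<k\le n/2$.

### 8.1 The index set

An *orientation* of a set $T$ is an alternating map $o$ from the enumerations of $T$ to $\{\pm1\}$. Every set, including the empty set, has exactly two orientations. A permutation of $T$ preserves $o$ exactly when it is even. For $v\in T$, let $o-v$ be the orientation $\bar u\mapsto o(v\bar u)$ of $T\setminus\{v\}$. For $v\notin T$, put $o-v=o$.

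Take $q$ from Lemma 9 and put $a=\lfloor k/\log k\rfloor$. A *decoration* of a set $P$ consists of an oriented subset of $P$ and a colouring $P\to[q+a+2]$ that uses each colour above $q$ at most once. The last two colours are called *spare*. If $|P|\le k$, the number of decorations is at most
$$2^{k+1}q^k(k+1)^{a+2}=(\log k)^{O(k)}.$$

Let $\Omega$ consist of all tuples formed from

* one set $P\subseteq V$ with $|P|\le k$,
* at most $b$ decorations of $P$,
* at most $b$ vertices, and
* at most $b$ integers from $\{0,\dots,2^k\}$.

Put $*=(\emptyset)$. Points and subsets of $P$ can be stored as decorations, and subsets of $[k]$ as integers.

Here $b$ is a sufficiently large absolute constant. Each lemma below uses a bounded number of additional entries, the lemmas are nested to bounded depth, and every induction returns to the same index set. So one constant suffices.

Since $n<2^k$, we have $|\Omega|\le\binom nk(\log k)^{O(k)}$. Every orbit on $\Omega^2$ has a representative inside one fixed set of at most $2k+2b$ vertices, so $\rho\le(\log k)^{O(k)}$. By Lemma 5, it remains to prove (2).

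### 8.2 Known objects

An *object on $P$* is an element of an arbitrary $S_n$-set that is fixed by all permutations fixing $P$ pointwise. Thus $\mathrm{Sym}(P)$ acts on the objects on $P$. Square brackets around a tuple denote its $S_n$-orbit.

A *family* $x$ assigns, equivariantly, to a graph $G$ and an index $i$ an object on the set $P$ of $i$. We allow families that exist only where some definable condition holds. Call $x$ **known** if $[P,x,\omega]$ is definable at the index $(i,\omega)$, where $\omega$ ranges over the decorations of $P$. The object $x$ may have a very large orbit, since it is never stored in an index.

The rules of Section 4 give two facts.

**(K1)** If $x$ is known, then so is any equivariant function of $(P,x)$. The function may depend on definable data.

**(K2)** Suppose $x$ becomes known after auxiliary entries are added to the index, whenever those entries satisfy a definable condition. If the condition can always be satisfied, then $x$ is known. To see this, quantify over the auxiliary entries.

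Call an object $y$ on $P$ *tame* if its stabiliser in $\mathrm{Sym}(P)$ is tame. In each orbit of such pairs $(P,y)$, choose a representative. For it, choose labels, rows and a group $\mathcal T=\{T_1,\dots,T_m\}$ as in Section 7, together with an orientation $o_j$ of each $T_j$. Transport these data through the orbit. This is well defined because the stabiliser preserves them. We call the result the *presentation* of $y$. It has the following property.

**(T)** If $[P,y]=[P',y']$, then a bijection $P\to P'$ carries $y$ to $y'$ exactly when it preserves labels and rows and carries every $o_j$ to $o_j'$.

Say that the colouring $\beta$ of a decoration *tames* $x$ if it avoids the spare colours and $(x,\beta)$ is tame. By Lemma 9, such a $\beta$ always exists.

If $x$ is known, then "$\beta$ tames $x$" is definable. So is the presentation of $(x,\beta)$, in the following sense.

* Whether a given oriented set $o$ equals $o_j$ is determined by $[P,x,\beta,o]$.
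* The labels of $u,u'$, and whether they share a row, are determined by $[P,x,\beta,u,u']$. This orbit is definable: recolour $u,u'$ with spare colours and record their old colours.

The next lemma is the key step. It lets us add information to a known object repeatedly, without the index growing.

**Lemma 10.** If $x$ is known and $d$ is fixed, then $[P,x,\omega_1,\dots,\omega_d]$ is definable. Consequently, the tuple formed by $x$ and a bounded number of decorations or points of $P$ from the index is known.

*Proof.* Add to the index a colouring $\beta$ that tames $x$, and put $y=(x,\beta)$. It suffices to define $[P,y,\omega_1,\dots,\omega_d]$. Let $\mathfrak A_j$ be the structure on $P$ consisting of the labels and rows of $y$, the oriented set $o_j$, and $\omega_1,\dots,\omega_d$.

*First, the isomorphism type of each $\mathfrak A_j$ is definable.* More generally, consider a structure $\mathfrak A$ on $D\subseteq P$ consisting of the restricted labels, rows and colourings, and any $d+1$ oriented subsets of $D$. Store $D$ and these oriented sets in the index. We show by induction on $|D|$ that the types of $\mathfrak A$ and of the pointed structures $(\mathfrak A,v)$ are definable.

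For $D=\emptyset$, the type is a list of signs, which is read from the orbit of the index. For $v\in D$, form $\mathfrak A-v$ by deleting $v$ and replacing each orientation $o$ by $o-v$. The type of $(\mathfrak A,v)$ is determined by the label and colours of $v$, its membership in the oriented sets, and

* the type of $\mathfrak A-v$, if $v$ has no row-mate in $D$;
* the type of $(\mathfrak A-v,v')$ for any row-mate $v'\in D$, otherwise.

Any one pointed type determines the type of $\mathfrak A$. This completes the induction.

*Second, $[P,y]$ and the types of all the $\mathfrak A_j$ determine the required orbit.* Take two instances, one of them primed, for which these data agree. Let $\Sigma\ne\emptyset$ be the set of bijections $P\to P'$ that preserve labels, rows and the $d$ decorations. It is a coset of a group of label-preserving permutations. Fix a bijection $\sigma_0$ carrying $y$ to $y'$, and put
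$$\epsilon(\sigma,T)=\operatorname{sgn}\big((\sigma_0^{-1}\sigma)|_T\big)\qquad(\sigma\in\Sigma,\ T\in\mathcal T).$$
Then $\sigma$ carries $o_j$ to $o'_j$ exactly when $\epsilon(\sigma,T_j)=1$.

For fixed $T_j$, the function $\epsilon(\cdot,T_j)$ on the coset $\Sigma$ is constant or has sum zero. It takes the value $1$, because $\mathfrak A_j\cong\mathfrak A'_j$. So its sum is nonnegative, and the sum is positive for $T_j=\emptyset$.

Hence some $\sigma\in\Sigma$ has $\sum_T\epsilon(\sigma,T)>0$. But $\epsilon(\sigma,\cdot)$ is a character of the group $\mathcal T$, so it must be trivial. By (T), this $\sigma$ carries $y$ to $y'$. ∎

For a tame object $y$, put $\mathrm{key}_y(u)=(\ell(u),u^*)$, where $u^*$ is the point of least label in the row of $u$. By (T), once $[P,y]$ is given, $y$ is an equivariant function of $\mathrm{key}_y$ and $o_1,\dots,o_m$.

**Lemma 11.** If $x$ and $x'$ are known on the same indices, then $(x,x')$ is known.

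*Proof.* By (K2), add to the index a colouring $\beta$ that tames $x'$. The presentation of $y=(x',\beta)$ is definable. For $D\subseteq P$, put $z_D=(x,\mathrm{key}_y|_D)$.

The family $z_\emptyset$ is known. For any $u\in D$, the object $z_D$ is an equivariant function of $(z_{D\setminus\{u\}},u,u^*)$ and the definable number $\ell(u)$. By Lemma 10, (K1), (K2) and induction on $|D|$, every $z_D$ is known.

Starting from $z_P$, append $o_1,o_2,\dots$ one at a time. At each step, add an oriented set to the index, require it to equal $o_j$, apply Lemma 10, and remove it from the index by (K2). The resulting known object, together with $[P,y]$, determines $(x,y)$ and hence $(x,x')$. ∎

**Lemma 12.** Let $x_w$ be known at the indices $(i,w)$, where $w$ ranges over $P$, or over $V\setminus P$. Then the multiset $\{\!\{x_w\}\!\}_w$ is known at $i$.

*Proof.* An *item* is a pair $s=(w,\beta)$ such that $\beta$ tames $x_w$. The object $y_s=(x_w,\beta)$ is known by Lemma 10. For a set $S$ of items, let $Y(S)=\{\!\{y_s:s\in S\}\!\}$.

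The multiset of all $y_s$ determines that of the $x_w$. Indeed, the multiplicity of $x$ equals that of $(x,\beta)$ for any $\beta$ taming $x$. Only finitely many orbits $\nu=[P,y_s]$ occur. So, by repeated use of Lemma 11, it suffices to fix $\nu$ and consider only the items with that orbit.

A *cell* is a nonempty set of these items of one of two kinds.

1. All items whose keys agree with that of a given item on a set $D\subseteq P$, and whose key at a given point $u\in P\setminus D$ lies in $L\times E$. Here $L\subseteq[k]$ and $E\subseteq P$.
2. All items having the same key and the same $o_1,\dots,o_j$ as a given item.

A cell is specified by a bounded number of index entries, and membership in it is definable. The set of all items under consideration is a cell unless it is empty. Call a cell *uniform* if all its objects $y_s$ are equal. By (T), this is definable.

We claim that every non-uniform cell $S$ is a disjoint union of two cells.

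Suppose $S$ is of the first kind. If its keys differ at $u$, split $L$ or $E$ so as to separate two of the values. Otherwise let $D'\supseteq D\cup\{u\}$ be the set of points at which all its keys agree. Then $S$ consists of all items that agree with one of its members on $D'$. If $D'\ne P$, describe $S$ using $D'$ and a point outside it, and split as before. If $D'=P$, then $S$ is of the second kind.

Suppose $S$ is of the second kind. Take $j$ maximal such that its members agree on $o_1,\dots,o_j$. Since $S$ is not uniform, $j<m$. The members have the same orbit and labels, and hence the same set $T_{j+1}$. The two orientations of this set split $S$ into two cells. This proves the claim.

Now we show by induction on $|S|$ that $Y(S)$ is known. If $S$ is uniform, then $Y(S)$ is determined by $|S|$ and any one $y_s$. Otherwise, add to the index descriptions of two cells with $S=S_1\sqcup S_2$, which is a definable condition. The pair $(Y(S_1),Y(S_2))$ is known by induction and Lemma 11. It determines $Y(S)$, so (K1) and (K2) finish the proof. ∎

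### 8.3 Weisfeiler–Leman on unordered sets

Let $W_r(P)$ be the function $\bar u\mapsto c_r(G,\bar u)$ on the enumerations of $P$, with $c_r$ as in (3). It is an object on $P$. We show by induction on $r$ that $W_r$ is known.

For $r=0$, it is a constant function if $|P|>2$. If $|P|\le2$, it is read directly from the input.

Suppose $W_r$ is known. For $u\in P$, put $d_u=(u,W_r(P\setminus\{u\}))$. Let $\omega-u$ denote the decoration $\omega$ with $u$ deleted. The orbit $[P,d_u,\omega]$ is determined by
$$[P\setminus\{u\},\,W_r(P\setminus\{u\}),\,\omega-u],$$
the colour of $u$, and whether $u$ lies in the oriented set. So $d_u$ is known.

For $|P|<k$ and $w\notin P$, let $e_w$ be the function $\bar u\mapsto c_r(G,\bar uw)$ on the enumerations of $P$. Extend $\omega$ to $\omega^+$ by giving $w$ colour $1$. Then $[P,e_w,\omega]$ is determined by
$$[P\cup\{w\},\,W_r(P\cup\{w\}),\,w,\,\omega^+],$$
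which is definable by Lemma 10. So $e_w$ is known.

By (3), $W_{r+1}(P)$ is an equivariant function of $W_r(P)$, the multiset $\{\!\{d_u\}\!\}_{u\in P}$ and, when $|P|<k$, the multiset $\{\!\{e_w\}\!\}_{w\notin P}$. It is therefore known, by Lemmas 11 and 12.

Taking $P=\emptyset$, we see that $\chi(G,*)$ determines the $c_r$-value of the empty tuple for every $r$. By Section 4, this gives (2). Theorem 2(b) follows, and with it Theorem 1. ∎

## 9. Scope

Our bounds concern size and orbit size. The circuits may have large depth and large constants, and we do not improve the comparison of depth with WL rounds in [GU].

Two exponents remain undetermined. For total size with $k\le n/(\log n)^{\omega(1)}$, the exponent of $\binom nk$ lies between $1$ and $2+o(1)$. For orbit size with $k$ within a polylogarithmic factor of $n$, we determine the exponent only up to a constant factor.

## References

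[AD] M. Anderson, A. Dawar. On symmetric circuits and fixed-point logics. *Theory Comput. Syst.* 60 (2017).

[CFI] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992).

[DaPS] A. Dawar, B. Pago, T. Seppelt. Symmetric algebraic circuits and homomorphism polynomials. ITCS 2026; arXiv:2502.06740.

[DDPS] A. Dawar, P. Dwivedi, B. Pago, T. Seppelt. Depth hierarchies for symmetric algebraic circuits. arXiv:2611.23541.

[DM] J. D. Dixon, B. Mortimer. *Permutation Groups*. Springer, 1996.

[DW1] A. Dawar, G. Wilsenach. Symmetric circuits for rank logic. *ACM Trans. Comput. Log.* (2022); arXiv:1804.02939.

[DW2] A. Dawar, G. Wilsenach. Symmetric arithmetic circuits. *Theory Comput.* (2025); arXiv:2002.06451.

[DwPS] P. Dwivedi, B. Pago, T. Seppelt. Lower bounds in algebraic complexity via symmetry and homomorphism polynomials. STOC 2026; arXiv:2601.09343.

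[Go] M. K. Goldberg. A nonfactorial algorithm for testing isomorphism of two graphs. *Discrete Appl. Math.* 6 (1983).

[GU] J. A. Grochow, J. Urisman. Geometric complexity theory and graph isomorphism. arXiv:2606.26244.

[He] L. Hella. Logical hierarchies in PTIME. *Inform. and Comput.* 129 (1996).

[KN] S. Kiefer, D. Neuen. Bounding the Weisfeiler–Leman dimension via a depth analysis of I/R-trees. arXiv:2402.03274.

[Lu] E. M. Luks. Hypergraph isomorphism and structural equivalence of Boolean functions. STOC 1999.

[Py] L. Pyber. On the orders of doubly transitive permutation groups, elementary estimates. *J. Combin. Theory Ser. A* 62 (1993).

[Sc] L. L. Scott. Representations in characteristic $p$. *Proc. Sympos. Pure Math.* 37 (1980).

[SS] T. Schneider, P. Schweitzer. An upper bound on the Weisfeiler–Leman dimension. arXiv:2403.12581.

[SW] P. Schweitzer, D. Wiebking. A unifying method for the design of algorithms canonizing combinatorial objects. STOC 2019.

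[ZKT] V. N. Zemlyachenko, N. M. Korneenko, R. I. Tyshkevich. Graph isomorphism problem. *J. Soviet Math.* 29 (1985).
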